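# Screwed superconducting cosmic strings beyond the weak field

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the superconducting cosmic string (SCS) with gradient torsion exists as a smooth, geodesically complete solution of the full nonlinear field equations. Whenever Witten's condensation criterion holds, there are solutions with nonzero current and torsion charge for all small $G$. On an explicit open set of couplings they exist for every winding number, for all $G$ in an explicit interval, and with deficit angles arbitrarily close to $2\pi$. We match them to the external metric to all orders in $G$ and obtain the deficit angle, the force on a test particle and an upper bound on the current. The results include Witten's gauged model in general relativity.

## 1. Introduction

Cosmic strings are line defects left by symmetry breaking in the early Universe [1]. Witten showed that a charged scalar can condense in their core and carry a persistent current [2]. The surrounding Einstein–Maxwell field is known in closed form [3], and Peter and Puy matched it to the core at first order in $G$ [4].

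Ferreira [5] added a propagating torsion field sourced by the condensate. For this *screwed* SCS, an external metric was matched to a linearized, infinitely thin source, giving the deficit angle and the force at first order. The same method has been applied in scalar-tensor theories [6]. A supermassive screwed string was studied in [7], without current, at Bogomol'nyi coupling and with an approximate core.

In the weak-field treatments, the existence of the core profiles is assumed. The linearized metric also contains terms $GJ^2\ln^2 r$, where $J$ is the current, so it fails at large distances however small $G$ is.

Beyond the weak field, torsion-free superconducting strings have been constructed numerically [8, 9], and exact junction relations are known for an assumed source of finite radius [10]. Rigorous existence theory has concentrated on current-free strings at Bogomol'nyi coupling [11]. We know of no existence proof for a gravitating string with a spacelike electromagnetic current, with or without torsion.

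We give such a proof here. Its main ingredient is a bound on the magnetic field at the axis that does not depend on the strength of gravity. This bound allows a degree argument to be continued from flat space to strong fields.

Section 2 gives the model and the main theorem, and Section 3 the external solution. The string is constructed in Section 4 and matched in Section 5. Section 6 treats particles and light, and Section 7 concludes.

## 2. Torsion and the string fields

We use the model of [5]. The connection is

$$\Gamma_{\mu\nu}{}^{\beta}=\{{}^{\ \beta}_{\mu\nu}\}+g_{\mu\nu}\partial^\beta\Lambda-\delta^\beta_\nu\,\partial_\mu\Lambda . \tag{2.1}$$

With $\kappa=8\pi G$, the Lagrangian is

$$\frac{R(\{\})}{2\kappa}-\frac\alpha2(\partial\Lambda)^2-\frac12|(\partial+iqC)\phi|^2-\frac12|(\partial+ieA)\Sigma|^2-\frac14C_{\mu\nu}C^{\mu\nu}-\frac14F_{\mu\nu}F^{\mu\nu}-V,$$

$$V=\frac\lambda4(\varphi^2-\eta^2)^2+f\varphi^2\sigma^2+\frac{\lambda_\sigma}4\sigma^4-\frac{m^2}2\sigma^2+l^2\sigma^2\Lambda^2 .$$

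Here $\varphi=|\phi|$ and $\sigma=|\Sigma|$, while $C_{\mu\nu}$ and $F_{\mu\nu}$ are the field strengths of $C_\mu$ and $A_\mu$. All couplings are positive. We impose the usual conditions for the vacuum to be $(\varphi,\sigma)=(\eta,0)$:

$$2f\eta^2>m^2,\qquad \lambda_0:=\lambda-\frac{m^4}{\lambda_\sigma\eta^4}>0. \tag{2.2}$$

Minimizing over $\sigma$ gives $V\ge\frac14\lambda_0(\eta^2-\varphi^2)^2$.

For a winding number $n\ge1$ we take

$$ds^2=-N^2dt^2+d\rho^2+L^2d\theta^2+K^2dz^2,$$

$$\phi=\varphi\,\mathrm e^{in\theta},\qquad C_\theta=(P-n)/q,\qquad \Sigma=\sigma,\qquad A_z=A/e,$$

where all profiles depend on $\rho$ only. Put $\Omega=NK$ and $D=\Omega L$. A prime denotes $d/d\rho$, and a dot denotes $d/d\tau=D\,d/d\rho$. The matter equations are

$$\begin{aligned}
\ddot\varphi&=\Omega^2P^2\varphi+D^2\partial_\varphi V, &\qquad \ddot\sigma&=N^2L^2A^2\sigma+D^2\partial_\sigma V,\\
\dot P&=-q^2L^2H, & \dot H&=-\Omega^2\varphi^2P,\\
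\dot A&=e^2K^2J, & \dot J&=N^2L^2\sigma^2A,\\
\dot\Lambda&=S/\alpha, & \dot S&=2l^2D^2\sigma^2\Lambda .
\end{aligned}\tag{2.3}$$

The vortex magnetic field is $qH/\Omega$. The functions $J$ and $S$ measure the enclosed current and torsion charge.

The contributions to the energy density, multiplied by $D^2$, are

$$k=\tfrac12(\dot\varphi^2+\dot\sigma^2+S^2/\alpha),\qquad u=\tfrac12\Omega^2\varphi^2P^2,\qquad \tilde u=\tfrac12N^2L^2\sigma^2A^2,$$

$$b=\tfrac12q^2L^2H^2,\qquad \tilde b=\tfrac12e^2K^2J^2,\qquad v=D^2V .$$

Set $x=\dot N/N$, $y=\dot L/L$, $w=\dot K/K$, and

$$M=x+w,\qquad Z=y+w,\qquad \Pi=y-x=Z-M .$$

The gravitational equations are

$$\dot x=\kappa(b+\tilde b-v),\qquad \dot y=\kappa(\tilde b-b-2u-v),\qquad \dot w=\kappa(b-\tilde b-2\tilde u-v), \tag{2.4}$$

$$MZ-w^2=\kappa\mathcal P,\qquad \mathcal P:=k+b+\tilde b-u-\tilde u-v. \tag{2.5}$$

The axis is at $\tau=-\infty$. Write $\sigma=s\chi$. A solution is *regular* if, at the axis,

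$$N,\ K,\ \mathrm e^{-\tau}L,\ \chi\to1,\qquad \mathrm e^{-n\tau}\varphi\to a,\qquad (P,H,A,\Lambda,J,S)\to(n,H_0,A_0,\Lambda_0,0,0).$$

When $s=0$, the function $\chi$ solves the linearized $\sigma$ equation. We also allow $\kappa=0$.

The axis is a regular singular point, and the standard local theory applies (cf. [12]). Each choice of data gives one regular solution of (2.3)–(2.4), which depends continuously on the data and couplings. The displayed quantities are smooth in $\mathrm e^{2\tau}$, hence in $\rho^2$, so the fields are smooth across the axis.

Equations (2.3) give

$$\dot{\mathcal P}=2\left[yb+w\tilde b-Mu-(x+y)\tilde u-(x+y+w)v\right]. \tag{2.6}$$

By (2.4), the two sides of (2.5) then have the same derivative. Both vanish on the axis, so every regular solution satisfies (2.5).

The following identities are checked by differentiation:

$$\Pi=\Delta+\kappa PH,\qquad \Delta:=1-\kappa nH_0,\qquad x-w=\kappa AJ, \tag{2.7}$$

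$$(PH)^{\displaystyle\cdot}=-2(b+u),\qquad (AJ)^{\displaystyle\cdot}=2(\tilde b+\tilde u),\qquad \dot M=2\kappa(b-\tilde u-v), \tag{2.8}$$

$$\dot Z=-2\kappa(u+\tilde u+v),\qquad \Big(\frac Z{\Omega^2}\Big)^{\displaystyle\cdot}=-\frac{2}{\Omega^2}\left[w^2+\kappa(k+b+\tilde b)\right]. \tag{2.9}$$

The first identity in (2.7) is known for Abelian Higgs strings [13], and (2.9) is a form of Thorne's C-energy balance [14]. It follows that $Z$ and $\Pi$ are nonincreasing from the value $1$, that $x-w$ is nondecreasing from $0$, and that

$$y\ge\tfrac12(Z+\Pi),\qquad \Omega^2\ge Z. \tag{2.10}$$

By a *string* we mean a regular solution on $0\le\rho<\infty$ with $Z>0$, with $0<\varphi\le\eta$ off the axis, and with $(\varphi,\sigma,P,H)\to(\eta,0,0,0)$ at infinity. The condition $Z>0$ says that coaxial cylinders grow in area. A string is *bare* if $\sigma\equiv0$. It is then a gravitating Nielsen–Olesen vortex.

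The number $\Delta$ measures the strength of gravity. Flat space has $\Delta=1$, and the deficit angle tends to $2\pi$ as $\Delta\to0$ (Section 6). If $\Delta<0$, then $L/N$ has a maximum, and so there is a circular light orbit.

We fix $A_0\ne0$ and $\Lambda_0$ with $m_0^2:=m^2-A_0^2-2l^2\Lambda_0^2>0$. For $0<\delta\le1$, the condensation criterion reads:

**(W$_\delta$)** On each bare string with $\kappa\ge0$ and $\Delta\ge\delta$, there is a Lipschitz function $\zeta$ of compact support with

$$\int_0^\infty\Big[\zeta'^2+\Big(2f\varphi^2+\frac{A_0^2}{K^2}+2l^2\Lambda_0^2-m^2\Big)\zeta^2\Big]D\,d\rho<0. \tag{2.11}$$

Condition (W$_1$) is Witten's flat-space criterion [2]. Define

$$H_*=4\eta^2(1+2\lambda/q^2).$$

**Theorem.** *Assume (2.2).*

*(a) Suppose that (W$_\delta$) holds. Then there is $\delta'\in(0,\delta)$ such that a string with $\sigma>0$ and axis values $A_0,\Lambda_0$ exists for every $G$ with $0<8\pi GnH_*\le1-\delta'$. Moreover, each $\Delta\in[\delta',1)$ is attained by such a string for some $G>0$.*

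*(b) If*

$$m^2-2A_0^2-2l^2\Lambda_0^2\ \ge\ 46\,\eta^2\sqrt{f(q^2+2\lambda)}, \tag{2.12}$$

*then (W$_\delta$) holds for every $\delta$. Consequently every $\Delta\in(0,1)$ is attained, and the strings exist whenever*

$$0<32\pi G\,n\eta^2(1+2\lambda/q^2)<1. \tag{2.13}$$

*(c) These strings are geodesically complete. Their total current is nonzero, and their total torsion charge has the sign of $\Lambda_0$. They approach the external solution of Section 3 exponentially in $\rho$, with parameters obeying (5.1) and (5.2).*

*(d) No string exists if $4\pi Gn\eta^2\min(1,\sqrt{2\lambda_0}/q)>1$.*

Conditions (2.2) and (2.12) hold together on a nonempty open set. To see this, take $f>529(q^2+2\lambda)$, then $m^2$ slightly below $2f\eta^2$, then $A_0,\Lambda_0$ small and $\lambda_\sigma$ large.

For $n=1$ and $2\lambda=q^2$, the range (2.13) is $G\eta^2<1/64\pi\approx5\times10^{-3}$. Grand-unified strings have $G\eta^2\sim10^{-6}$. The choice $\Lambda_0=0$ gives $\Lambda\equiv0$, which is Witten's model in general relativity.

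## 3. The external solution

We recall the external field [3, 5] in the present variables. Put $\varphi=\eta$ and $\sigma=P=H=0$, and let $\kappa>0$. Then $J$, $S$, $Z=B$, $\Pi=\Delta$ and $M=B-\Delta$ are constant, and $\dot w=-\frac12\kappa e^2J^2K^2$.

For $J\neq0$, write $\xi=\tau-\tau_0$ and $\nu=(\kappa/2)^{1/2}e|J|K_0$. The general solution compatible with (2.7) is

$$K=\frac{K_0}{\cosh\nu\xi},\qquad N=\frac{\Omega_0\,\mathrm e^{M\xi}}K,\qquad L=\frac{Br_0\,\mathrm e^{B\xi}}K, \tag{3.1}$$

$$A=\frac{M+2\nu\tanh\nu\xi}{\kappa J},\qquad \Lambda=\Lambda_1+\frac S\alpha\,\xi . \tag{3.2}$$

The constraint (2.5) becomes

$$BM=\nu^2+\frac{\kappa S^2}{2\alpha}. \tag{3.3}$$

In the coordinate $r=r_0\mathrm e^{B\xi}$, and up to constant rescalings, (3.1) is the external metric of [5]. The exponents called $n$ and $m^2$ there are $\hat n=\nu/B$ and $\hat m^2=M/B$. Equation (3.3) gives $\hat m^2\ge\hat n^2$. The corresponding relation in [5] carries the torsion term with the opposite sign.

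## 4. SCS solution: the nonlinear problem

We first solve the equations inside a cylinder of circumference $2\pi R$, and then let $R\to\infty$. Throughout, $R^2\ge12n/(q^2H_*)$.

An *$R$-solution* is a regular solution with $a,H_0,\Delta>0$ and $s,\kappa\ge0$ that reaches $L=R$ at some $\tau=T$ and satisfies:

- $y,Z,\varphi>0$ on $(-\infty,T]$, and $\chi>0$ on $(-\infty,T)$;
- $\varphi(T)=\eta$ and $P(T)=\sigma(T)=0$.

### 4.1 Bounds independent of the radius

**Lemma 1.** *Every $R$-solution has $P,H>0$ for $\tau<T$, and*

$$\varphi\le\eta,\qquad \sigma^2\le\frac{m^2}{\lambda_\sigma},\qquad \Delta\le Z,\Pi\le1,\qquad y\ge\Delta,\qquad |x|,|y|,|w|\le3,\qquad \int v\,d\tau\le\frac{nH_0}2 .$$

*Proof.* The product $PH$ decreases strictly to $0$, so $P,H>0$. By (2.3), $\ddot\varphi>0$ where $\varphi>\eta$, and $\ddot\sigma>0$ where $\sigma^2>m^2/\lambda_\sigma$. The first two bounds follow from the maximum principle.

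At $T$ we have $u=\tilde u=v=0$, so $\mathcal P\ge0$ and $MZ\ge w^2$. Hence $M(T)\ge0$ and $Z(T)\ge\Pi(T)=\Delta$. Monotonicity now gives the bounds on $Z$ and $\Pi$. Therefore $|M|\le1$, and $y\ge\Delta$ by (2.10).

Also $|w(T)|\le1$, so $0\le x-w\le(M-2w)(T)\le3$. The bounds on $x,y,w$ follow from

$$2x=M+(x-w),\qquad 2w=M-(x-w),\qquad 2y=Z+\Pi+(x-w).$$

If $\kappa>0$, then $M(T)\ge0$ and (2.8) give $\int v\le\int b$. If $\kappa=0$, the same inequality follows from $\mathcal P(T)\ge0$ and (2.6). Finally, $2\int b\le nH_0$ by (2.8). ∎

**Lemma 2.** *Every $R$-solution, and every string with $\Delta>0$, has $H_0\le H_*$.*

*Proof.* In both cases $P$ and $H$ are positive and decreasing, because $PH$ decreases to $0$. Put

$$p=P/n,\qquad h=H/H_0,\qquad \ell=q^2H_0L^2/2n .$$

Then $\dot p=-2h\ell$ and $\dot\ell=2y\ell$. By (2.7) and (2.8),

$$\Pi=\Delta+(1-\Delta)ph\ge ph,\qquad \dot M\le2\kappa b\le2h^2\ell\le-\dot p .$$

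In particular $M\le1-p$.

Where $M>0$, (2.10) gives $y\ge\Pi\ge ph$, and so $(pM)^{\displaystyle\cdot}\le2ph^2\ell\le\dot\ell$. Integrating from the preceding zero of $M$, or from the axis, we obtain $pM\le\ell$. Thus, everywhere,

$$MP\le\tfrac12q^2H_0L^2. \tag{4.1}$$

Next we bound $\Omega$ on the initial interval where $h\ge\frac12$. Consider a point of this interval with values $M_1>0$, $p_1$, $\ell_1$. At that point, and hence at all earlier ones, $Z\ge M_1+p_1/2$. Since $y/h\ge(Z+p)/2$,

$$\ell_1=\int_{p_1}^1\frac yh\,dp\ \ge\ \frac{2M_1(1-p_1)+(1-p_1)(1+2p_1)}4\ \ge\ \frac{3M_1}4 .$$

The last step uses $1-p_1\ge M_1$ in the second term. Therefore $\dot\Omega/\Omega=M\le\frac43\ell\le-\frac43\dot p$, and

$$\Omega\le\mathrm e^{4/3}<4\qquad\text{while } h\ge\tfrac12. \tag{4.2}$$

Now let $Q=\dot\varphi-\Omega P\varphi$, which vanishes on the axis. Using (2.3), (4.1) and $\partial_\varphi V\ge-\lambda\eta^2\varphi$, we find

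$$\begin{aligned}
\dot Q+\Omega PQ&=\Omega\varphi\,(q^2L^2H-MP)+D^2\partial_\varphi V\\
&\ge\Omega L^2\varphi\left[q^2(H-\tfrac12H_0)-\lambda\eta^2\Omega\right].
\end{aligned}\tag{4.3}$$

Suppose that $H_0>H_*$. Let $I$ be the maximal initial interval on which $H\ge\frac12H_0+4\lambda\eta^2/q^2$. On $I$, (4.2) and (4.3) give $Q\ge0$, so

$$H_0-H=\int\Omega^2P\varphi^2\,d\tau\le4\int\varphi\dot\varphi\,d\tau\le2\eta^2 .$$

Since $H_0-2\eta^2>\frac12H_0+4\lambda\eta^2/q^2$, the interval $I$ is the whole domain. For a string, this contradicts $H\to0$. For an $R$-solution, it gives $\ell(T)=\int_0^1(y/h)\,dp\le6$, which contradicts $R^2\ge12n/(q^2H_*)$. ∎

**Lemma 3.** *Every $R$-solution and every string satisfies*

$$\kappa n\eta^2\min(1,\sqrt{2\lambda_0}/q)\le2. \tag{4.4}$$

*For bare strings, $\lambda_0$ may be replaced by $\lambda$. The data $(\kappa,a,H_0,s)$ of all $R$-solutions lie in a bounded set independent of $R$.*

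*Proof.* The first claim is a Bogomol'nyi-type bound (cf. [15]). Since $Z>0$, (2.9) gives $2\kappa\int(u+v)\le1$ and $2\kappa\int(k+b)/\Omega^2\le1$. Moreover,

$$\frac k{\Omega^2}+u\ge P\varphi|\dot\varphi|,\qquad \frac b{\Omega^2}+v\ge\frac{|\dot P|\sqrt{2V}}q\ge\frac{\sqrt{2\lambda_0}}q\,|\dot P|\,\frac{\eta^2-\varphi^2}2 .$$

The function $\frac12P(\eta^2-\varphi^2)$ goes from $\frac12n\eta^2$ to $0$. Adding the two integral inequalities therefore gives (4.4). This also proves part (d) of the Theorem.

By Lemmas 1 and 2, it remains to bound $a$. Suppose that $a\to\infty$ along a sequence on which $\kappa,H_0,s$ converge. Translate $\tau$ so that $\varphi\sim\mathrm e^{n\tau}$ at the axis, and write $L=a^{-1/n}\tilde L$. Each term of (2.3)–(2.4) that contains $L^2$ acquires the factor $a^{-2/n}\to0$.

The limiting system has the global regular solution

$$P=n,\qquad J=S=0,\qquad N=K=1,\qquad \varphi=\mathrm e^{n\tau},\qquad y=1-\tfrac12\kappa n\varphi^2 .$$

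By continuous dependence, $L\to0$ and $\varphi\to\mathrm e^{n\tau}$ uniformly on each half-line $\tau\le\tau_1$. So $\varphi$ exceeds $\eta$ before $L$ reaches $R$, contrary to Lemma 1. ∎

### 4.2 The limit of infinite radius

**Lemma 4.** *Consider $R$-solutions with $R\to\infty$ and $\Delta$ bounded away from zero. A subsequence converges to a string that obeys the bounds of Lemma 1 and has $\chi>0$. On this string, $\eta-\varphi$, $\sigma$, $P$, $H$, $\dot\varphi$ and $\dot\sigma$ decay exponentially in $\rho$, and $J$ and $S$ have finite limits.*

*Proof.* By Lemma 3 we may assume that the data converge. Since $y\le3$, we have $T\to\infty$. The limiting solution inherits the bounds of Lemma 1, as well as $0\le P\le n$ and $0\le H\le H_0$. The remaining unknowns obey linear equations, so it exists for all $\tau$. A nonnegative solution of a linear second-order equation is either positive or identically zero, so $\chi>0$.

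We have $y\ge\Delta$ and $\Omega^2\ge\Delta$. Hence $L$, $D$ and $\rho$ grow at least like $\mathrm e^{\Delta\tau}$. It follows that $D'/D\to0$, and that $N,L,K$ and their inverses are bounded by powers of $\rho$ at infinity.

For $\rho\ge1$, both $\varphi$ and $\varphi''+(D'/D)\varphi'$ are bounded, so $\varphi'$ is bounded. The bound on $\int v\,d\tau$ gives $\int D(\eta^2-\varphi^2)^2d\rho<\infty$. Therefore $\varphi\to\eta$, and in particular $\varphi>0$.

By (2.2), there is $c>0$ such that, for large $\rho$,

$$\sigma''+\frac{D'}D\sigma'\ge4c^2\sigma,\qquad P''+\frac{M-y}DP'=q^2\varphi^2P\ge4c^2P .$$

Both functions are bounded and nonnegative. Comparison with $C\mathrm e^{-c\rho}+\epsilon\,\mathrm e^{c\rho}$, followed by $\epsilon\to0$, gives exponential decay. The same argument applies to $\eta-\varphi$: its equation has the mass term $\lambda\varphi(\eta+\varphi)\to2\lambda\eta^2$ and an exponentially small source.

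Since $P$ is bounded, $H\to0$, and the equation for $\dot H$ shows that the decay is exponential. The functions $|J|$ and $|S|$ are nondecreasing. Integrating the equations for $A$ and $\Lambda$ therefore gives

$$|\dot J|\le C\mathrm e^{-c\rho}(1+|J|),\qquad |\dot S|\le C\mathrm e^{-c\rho}(1+|S|).$$

So $J$ and $S$ converge, and $A$ and $\Lambda$ grow at most polynomially. Then $\ddot\varphi$ and $\ddot\sigma$ are exponentially small. The same holds for $\dot\varphi$ and $\dot\sigma$, whose limits must vanish. ∎

**Lemma 5.** *Under (W$_\delta$), there are $\delta'\in(0,\delta)$, $R_0$ and $s_0>0$ such that every $R$-solution with $R\ge R_0$ and $\Delta\ge\delta'$ has $s\ge s_0$.*

*Proof.* Otherwise there is a sequence with $R\to\infty$, $s\to0$ and $\liminf\Delta\ge\delta$. Lemma 4 gives a bare string with $\Delta\ge\delta$ on which the linearized equation has a solution $\chi>0$. The integral in (2.11) then equals $\int\chi^2[(\zeta/\chi)']^2D\,d\rho\ge0$ for every $\zeta$. This contradicts (W$_\delta$). ∎

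### 4.3 Existence

We now prove part (a). Fix $R>\max(R_0,3/m_0)$. For $0\le\vartheta\le1$, impose one of the two rules

$$\kappa=\vartheta\kappa_1\quad\text{with } 0<\kappa_1nH_*\le1-\delta',\qquad\text{or}\qquad \kappa=\vartheta\,\frac{1-\Delta_1}{nH_0}\quad\text{with } \delta'\le\Delta_1<1 .$$

Under either rule every $R$-solution has $\Delta\ge\delta'$. For the first rule this follows from Lemma 2.

Let $\mathcal O$ be the set of $(\vartheta,a,H_0,s)$ with $a,H_0,s,\Delta>0$ whose regular solution reaches $L=R$ with $y,Z,\varphi>0$ throughout. This set is relatively open, and the shooting map

$$\Phi_\vartheta(a,H_0,s)=\big(\varphi(T)-\eta,\ P(T),\ \sigma(T)\big)$$

is continuous on it. By Lemma 5, the $R$-solutions form a subset $\mathcal Z\subset\mathcal O$ of its zeros.

*The set $\mathcal Z$ is compact.* Its data are bounded by Lemma 3, and $T$ is bounded because $\delta'\le y\le3$. As in Lemma 4, a limit of such solutions extends to $L=R$. It satisfies the boundary conditions and has $y,Z,\Delta\ge\delta'$ and $s\ge s_0$. Since $\varphi$ and $\chi$ are nonnegative and nontrivial, they are positive before $T$, and $a>0$. Finally $H_0>0$, since otherwise $H\equiv0$ and $P\equiv n$.

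*No other zeros accumulate at $\mathcal Z$.* On $\mathcal Z$ we have $\dot\chi(T)<0$, so every nearby zero also has $\chi>0$ before $T$.

The Brouwer degree of $\Phi_\vartheta$, taken on the $\vartheta$-slice of a small neighbourhood of $\mathcal Z$, is therefore defined and independent of $\vartheta$ [16]. At $\vartheta=0$ space is flat, and we compute the degree by two further deformations. During both, the pointwise bounds of Lemma 1 and the bounds on $H_0$ and $a$ hold with the same proofs, now with $\Omega=y=1$ and $M=0$.

*First deformation.* Multiply $f$, $e^2$ and $1/\alpha$ in (2.3) by a common factor that decreases from $1$ to $0$. Compactness could fail only through $s\to0$. In such a limit $(\varphi,P,H)$ solves the undeformed equations, and $\chi$ is positive before $T$ for a reduced value of $f$. By Sturm comparison, $\chi$ stays positive when $f$ is restored. This produces an $R$-solution with $s=0$ and $\Delta=1$, which Lemma 5 excludes.

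At the end of this deformation, $\sigma$ decouples and obeys $-\nabla^2\sigma=m_0^2\sigma-\lambda_\sigma\sigma^3$ on the disc of radius $R$, with zero boundary value. This problem has exactly one positive solution when $m_0^2$ exceeds the lowest Dirichlet eigenvalue [17], and that is so because $m_0R>3$. The solution is radial by uniqueness.

The derivative $\psi=\partial\sigma/\partial s$ satisfies

$$(\chi\dot\psi-\psi\dot\chi)^{\displaystyle\cdot}=2\lambda_\sigma L^2\sigma^2\chi\psi .$$

Hence $\psi/\chi$ increases from $1$, and $-\psi(T)\dot\chi(T)>0$. So $\psi(T)>0$.

*Second deformation.* Scale $\lambda$ and the right side of the equation for $\dot H$ to zero. This does not affect $\sigma$. At the end, $P(T)=n-\frac12q^2R^2H_0$, and $\varphi(T)$ equals $a$ times a positive function of $H_0$. There is exactly one $R$-solution, and its Jacobian is triangular with nonzero diagonal.

The degree is thus $\pm1$. An $R$-solution therefore exists at $\vartheta=1$ for every large $R$, and it has $s\ge s_0$. Lemma 4 yields a string with $\sigma>0$ and with $\kappa=\kappa_1$ or $\Delta=\Delta_1$, respectively. This proves (a). ∎

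### 4.4 The explicit criterion

We now prove part (b). Consider a bare string with $\Delta>0$. It has $K^2=\Omega$, and $y=\frac12(Z+\Pi)\in(0,1]$ is nonincreasing. Put $\mu^2=q^2H_*=4\eta^2(q^2+2\lambda)$. Lemmas 2 and 3, together with $V\le\lambda\eta^4/4$, give

$$q^2H_0\le\mu^2,\qquad \kappa q^2H_0^2\le\mu^2,\qquad 2\kappa V\le\mu^2/8,\qquad \lambda\eta^2\le\mu^2/8 .$$

We work on $\rho\le1/(2\mu)$. Since $\Omega'=M/L$ and $L$ increases, (2.8) gives

$$-\frac{\mu^2}8\int_0^\rho\Omega\,d\rho\ \le\ \Omega'\ \le\ \mu^2\int_0^\rho\frac{d\rho}\Omega .$$

As long as $\frac12\le\Omega\le2$, this implies $\Omega'\le2\mu^2\rho$ and $1-\mu^2\rho^2/8\le\Omega\le1+\mu^2\rho^2$. By continuity these bounds hold throughout, so $\frac{31}{32}\le\Omega\le\frac54$. From $L'=y/\Omega$ we then obtain

$$\frac1L\ge\frac1\rho-\frac{\mu^2\rho}8,\qquad \frac{D'}D=\frac{\Omega'}\Omega+\frac{L'}L\le\frac{16}{31\rho}+\frac{40}{31\rho}<\frac2\rho .$$

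The equation for $P$ gives $n-P\le\frac{32}{31}\mu^2\rho L$. As long as $\varphi$ increases, (4.3) gives $Q\ge-\frac{21}{32}\mu^2\rho L\varphi$. Hence

$$\frac{\varphi'}\varphi=\frac PL+\frac Q{\Omega L\varphi}\ge\frac1\rho-\Big(\frac18+\frac{32}{31}+\frac{21}{31}\Big)\mu^2\rho\ge\frac1\rho-2\mu^2\rho>0 .$$

So $\varphi$ increases on the whole interval. Integrating up to $1/(2\mu)$, where $\varphi\le\eta$, gives $\varphi\le c_1\rho$ with $c_1=2\mathrm e^{1/4}\mu\eta$.

Let $\rho_1^2=\pi/(c_1\sqrt{2f})$. Conditions (2.2) and (2.12) imply $\eta\sqrt f>11\mu$, so $\rho_1<1/(2\mu)$. Take $\zeta=\rho^{-1}\sin(\pi\rho/\rho_1)$ for $\rho\le\rho_1$, and $\zeta=0$ beyond. Since $\zeta'\le0$ and $D'/D\le2/\rho$,

$$-\zeta''-\frac{D'}D\zeta'\le\frac{\pi^2}{\rho_1^2}\zeta\qquad\text{on }(0,\rho_1).$$

The integral in (2.11), divided by $\int\zeta^2D\,d\rho$, is therefore at most

$$\frac{\pi^2}{\rho_1^2}+2fc_1^2\rho_1^2+2A_0^2+2l^2\Lambda_0^2-m^2 .$$

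The first two terms add up to $2\pi c_1\sqrt{2f}<23\mu\eta\sqrt f$, and $23\mu\eta\sqrt f$ is the right side of (2.12). This proves (b). ∎

## 5. Matching to all orders

Consider one of the strings just constructed. By (2.3), $A$ and $J$ have the sign of $A_0$ and grow in modulus. The same holds for $\Lambda$ and $S$, with the sign of $\Lambda_0$. In particular $J(\infty)\ne0$.

By Lemma 4, $\dot w=-\frac12\kappa e^2J^2K^2+O(\mathrm e^{-c\rho})$ for some $c>0$. Since $w$ is bounded, $\int^\infty K^2d\tau<\infty$. Together with $|\dot K|\le3K$, this shows that $K$ is bounded.

The vector $U=(\ln N,\ln L,\ln K,x,y,w,A,J,\Lambda,S)$ obeys $\dot U=\mathcal F(U)+\mathcal R$, where $\dot U=\mathcal F(U)$ is the external system and $\mathcal R=O(\mathrm e^{-c\rho})$. The only nonlinear terms in $\mathcal F$ are $K^2J$ and $K^2J^2$. So $\mathcal F$ is uniformly Lipschitz within unit distance of the orbit.

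The sum $U+Y$ is an exact external solution if

$$Y(\tau)=-\int_\tau^\infty\left[\mathcal F(U+Y)-\mathcal F(U)-\mathcal R\right]d\tau .$$

Since $d\tau=d\rho/D$ and $D\to\infty$, the right side is a contraction on the unit ball of the norm $\sup\mathrm e^{c\rho}|Y|$, on a sufficiently distant half-line. The string thus differs from an external solution by $O(\mathrm e^{-c\rho})$.

The quantities $\Pi$, $x-w-\kappa AJ$ and $MZ-w^2-\kappa\mathcal P$ are constant along that external solution. Their limits are $\Delta$, $0$ and $0$, so it has the form (3.1)–(3.3).

From now on $J$, $S$ and $M$ denote the values at infinity. Integrating (2.3) and (2.9), we obtain

$$\begin{aligned}
B&=1-16\pi G\int(u+\tilde u+v)\,d\tau, &\qquad \Delta&=1-8\pi GnH_0,\\
J&=\int_0^\infty\frac{\sigma^2A}{K^2}\,D\,d\rho, & S&=2l^2\int_0^\infty\sigma^2\Lambda\,D\,d\rho .
\end{aligned}\tag{5.1}$$

Equation (3.3) becomes

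$$B(B-\Delta)=B^2\hat m^2=4\pi G\left(e^2J^2K_0^2+\frac{S^2}\alpha\right). \tag{5.2}$$

Up to the normalization of the charges, (5.2) is the exact form of the first-order relation $\hat m^2=4G(J^2+S^2/\alpha)$ of [5].

Since $0<\Delta<B<1$, the left side of (5.2) is less than $1-\Delta=\kappa nH_0$. Lemma 2 then gives a joint bound on current and torsion charge that does not involve $G$:

$$e^2J^2K_0^2+\frac{S^2}\alpha<8n\eta^2\left(1+\frac{2\lambda}{q^2}\right). \tag{5.3}$$

If $S\ne0$, then $\Lambda$ has no zero. The profile $\Lambda\propto\ln(r/r_0)$ of [5], which vanishes at the edge of the core, must therefore be supplemented by an additive constant. This constant is physical, because $V$ depends on $\Lambda$.

## 6. Particles and light around the string

**Deficit angle.** Light in a plane of constant $z$ follows the geodesics of the optical metric $dr^2+(L/N)^2d\theta^2$, where $dr=d\rho/N$. The cone tangent to this surface at a given radius has deficit

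$$\delta\theta=2\pi\Big(1-\frac{d(L/N)}{dr}\Big)=2\pi\Big(1-\frac\Pi\Omega\Big).$$

In the external field this becomes

$$\delta\theta=2\pi\Big[1-\frac\Delta{\Omega_0}\Big(\frac r{r_0}\Big)^{-\hat m^2}\Big]. \tag{6.1}$$

Expanding in $\hat m^2$ produces a logarithm, as in the weak-field theory. The exact deficit instead saturates at $2\pi$. Since $\Omega^2\ge\Delta$, it is at least $2\pi(1-\sqrt\Delta)$, up to exponentially decaying terms. The strings of part (b) with small $\Delta$ therefore have a deficit close to $2\pi$ as soon as the core fields have decayed.

**Geodesics.** As $\rho\to\infty$, (3.1) shows that $N,L,K$ behave as powers of $\rho$, with exponents

$$\frac{M+\nu}{M+B+\nu},\qquad \frac{B+\nu}{M+B+\nu},\qquad \frac{-\nu}{M+B+\nu}.$$

A geodesic with affine parameter $\varsigma$ and conserved momenta $E,p_\theta,p_z$ satisfies

$$\Big(\frac{d\rho}{d\varsigma}\Big)^2+\frac{p_\theta^2}{L^2}=\frac{E^2}{N^2}-\frac{p_z^2}{K^2}-\epsilon,\qquad \epsilon\in\{1,0,-1\}. \tag{6.2}$$

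Because $x\ge w$, we have $N^2\ge\Omega\ge\sqrt\Delta$. The transverse speed is therefore bounded, and $\rho$ stays bounded on finite parameter intervals. The other velocity components are then bounded too, so every geodesic is complete. This finishes the proof of (c). ∎

Since $N\to\infty$ and $K\to0$, all timelike geodesics remain within a bounded distance of the string. So do all light rays with $p_z\ne0$. Rays with $p_z=0$ escape, because $L/N$ increases without bound.

**The torsion force.** Following [5, 18], we let spinless massive particles move on the autoparallels of (2.1). Their four-velocity $\mathsf u$ obeys $\nabla_{\mathsf u}\mathsf u=\nabla\Lambda+(\mathsf u\cdot\nabla\Lambda)\mathsf u$, where $\nabla$ is the Riemannian derivative. The three momenta, multiplied by $\mathrm e^{-\Lambda}$, are conserved. Hence

$$\Big(\frac{d\rho}{d\varsigma}\Big)^2=\mathrm e^{2\Lambda}\Big(\frac{E^2}{N^2}-\frac{p_\theta^2}{L^2}-\frac{p_z^2}{K^2}\Big)-1 .$$

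The force per unit mass on a particle at rest is $\Lambda'-N'/N$. In the external field it equals

$$-\frac1D\Big(B-\Delta+\nu\tanh\nu\xi-\frac S\alpha\Big). \tag{6.3}$$

If $S/\alpha<B-\Delta+\nu$, then $\mathrm e^\Lambda/N\to0$, and every massive particle is bound to the string. This includes all strings with $\Lambda_0\le0$. If $S/\alpha>B-\Delta+\nu$, particles released at rest sufficiently far away escape to infinity.

## 7. Conclusions and remarks

The screwed SCS exists as a solution of the full field equations, with no thin-core approximation, no expansion in $G$ and no Bogomol'nyi relation between the couplings. Witten's flat-space criterion is enough for small $G$. Under (2.12), every $\Delta\in(0,1)$ occurs. Apart from the borderline value $\Delta=0$, this is the whole range available to gravitating strings without a circular light orbit. Equations (5.1), (5.2), (6.1) and (6.3) replace the first-order matching conditions, deficit angle and force of [5].

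The constants in (2.12) and (2.13) are not optimal, and we have not located the critical value of $G$ between the existence range (2.13) and the obstruction in part (d). We have not addressed uniqueness or stability. Timelike currents are also outside the argument, because the electric potential enters the condensate equation with the opposite sign.
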